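\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definitions}[lemma]{Definitions}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\cen}{\mathcal Z}
\DeclareMathOperator{\KP}{KP}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The center of a Kumjian-Pask algebra]{Periods of closed paths. The center of an arbitrary Kumjian-Pask algebra}
\author{Claude}
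\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the center of the Kumjian-Pask algebra of every finitely aligned $k$-graph over every commutative unital ring. To each closed path we attach a hereditary set, its tree, and a set of periods in $\Z^k$. Overlapping trees form classes, and the center is the direct sum of the group algebras of the period groups of the classes that satisfy a finiteness condition. For $k=1$ this is the known description of the center of a Leavitt path algebra, which can be computed when the graph is finite. For $k=2$ no such computation is possible: it is undecidable whether the algebra of a finite $2$-graph with one vertex has a nonscalar central element. As a consequence, simplicity of $2$-graph algebras and $C^*$-algebras is undecidable. We also determine the center of the $C^*$-algebra and, over a field, the extended centroid of the Kumjian-Pask algebra of every finitely aligned $k$-graph.
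\end{abstract}
\maketitle

\section{Introduction and preliminary results}

The center of a Leavitt path algebra $L_K(E)$ is built from two kinds of pieces, copies of $K$ and copies of $K[t,t^{-1}]$. For row-finite graphs this is the Structure Theorem of Corrales Garc\'{\i}a, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez, Siles Molina and Solanilla Hern\'andez \cite[Theorem 3.27]{CMMSS}, where the pieces are indexed by certain finite classes of vertices. Clark, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez and Siles Molina \cite{CMMS} extended the description to arbitrary graphs and coefficient rings, using Steinberg's characterization \cite{S} of the center of a groupoid algebra.

Leavitt path algebras are the case $k=1$ of the Kumjian-Pask algebras $\KP_R(\Lambda)$ of $k$-graphs. These were introduced in \cite{ACHR} and defined for all finitely aligned $k$-graphs in \cite{CP}. Much less is known about their centers. For row-finite $k$-graphs without sinks (sources, in their convention), Brown and an Huef \cite{BH} found the center when the algebra is basically simple or commutative, and gave conditions for it to vanish; see also \cite{Nam}. Periodicity is known to produce central unitaries in the $C^*$-algebra when the $k$-graph has one vertex \cite{DY,DY2} or is finite and strongly connected \cite{HLRS}.

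In this paper we remove all these hypotheses. In Section \ref{closed} we define the tree and the periods of a closed path. The trees give a set $X_f$ of classes of vertices, and the periods give a subgroup $\Per(H)$ of $\Z^k$ for each $H\in X_f$. In Section \ref{center} we show that, for every finitely aligned $k$-graph $\Lambda$ and every commutative unital ring $R$,
$$\cen(\KP_R(\Lambda))\cong\bigoplus_{H\in X_f}R[\Per(H)]\cong\bigoplus_{H\in X_f}R[t_1^{\pm1},\dots,t_{m_H}^{\pm1}],$$
where $m_H\le k$ is the rank of $\Per(H)$ (Theorem \ref{main}). We give a basis of the center and deduce the center of $C^*(\Lambda)$. Our equivalence relation is modelled on that of \cite{CMMSS}, and we follow \cite{CMMS} in using the groupoid. The new step is Lemma \ref{pump}, which replaces the analysis of cycles without exits and of breaking vertices.

For a finite directed graph the center can be found by inspection, and one would like the same in higher rank. For a finite $k$-graph without sinks, both $X_f$ and the set of classes having a given period can be computed. However, we prove in Section \ref{undec} that \emph{no algorithm computes the ranks $m_H$}, even for $2$-graphs with one vertex (Theorem \ref{undecidable}). Davidson and Yang \cite[Section 3]{DY} asked for a combinatorial condition on the defining permutation of such a $2$-graph that is equivalent to periodicity; see \cite{P} for a recent connection with automata and anti-tori. Our result shows that no such condition can be checked algorithmically. The proof is a reduction from a theorem of Kari and Ollinger \cite{KO} on cellular automata.

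Finally, in Section \ref{centroid} we compute the extended centroid of every Kumjian-Pask algebra over a field. This covers the Leavitt path algebras of arbitrary graphs, whereas \cite{CMMSS} considers graphs with finitely many vertices. For related results on prime Leavitt path algebras see \cite{ABR,GMMS}.

\medskip

We now fix the terminology. Throughout, $R$ is a nonzero commutative unital ring, $K$ is a field, and $\cen(A)$ is the center of an algebra $A$. The standard basis of $\Z^k$ is $\varepsilon_1,\dots,\varepsilon_k$, and $\vee$ is the coordinatewise maximum. We put $n^+=n\vee0$ and $n^-=(-n)\vee0$.

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that, whenever $d(\lambda)=p+q$, there is a unique factorization $\lambda=\mu\nu$ with $d(\mu)=p$ and $d(\nu)=q$. Its elements are \emph{paths}. Those of degree $0$ form the set $\Lambda^0$ of \emph{vertices}, and those of degree $\varepsilon_i$ are the \emph{edges of color $i$}. As is usual for Leavitt path algebras, $\lambda$ goes from $s(\lambda)$ to $r(\lambda)$, and $\lambda\mu$ is defined when $r(\lambda)=s(\mu)$. The literature on $k$-graphs interchanges $r$ and $s$.

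We write $v\Lambda$ for the set of paths starting at $v$, and $\lambda(p,q)$ for the segment of $\lambda$ between the degrees $p\le q$. The \emph{tree} of $v$ is $T(v)=r(v\Lambda)$, and $v$ \emph{connects} to a set of vertices if $T(v)$ meets it. A set $H\subseteq\Lambda^0$ is \emph{hereditary} if $T(v)\subseteq H$ for every $v\in H$.

The paths $\lambda\mu$ are the \emph{extensions} of $\lambda$. We write $\lambda\perp\mu$ if $\lambda$ and $\mu$ have no common extension. For a finite set $G\subseteq v\Lambda$ put
$$G^\perp=\{\tau\in v\Lambda\mid \tau\perp g\text{ for every }g\in G\}.$$
This set is closed under extensions, and $G$ is \emph{exhaustive} if $G^\perp=\emptyset$. We always assume that $\Lambda$ is \emph{finitely aligned}: any two paths $\lambda,\mu$ have only finitely many common extensions of degree $d(\lambda)\vee d(\mu)$. All $1$-graphs and all row-finite $k$-graphs have this property.

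The \emph{Kumjian-Pask algebra} $\KP_R(\Lambda)$ is the $R$-algebra with generators $\lambda,\lambda^*$ for $\lambda\in\Lambda$, where $v^*=v$ for vertices, and the following relations.
\begin{enumerate}
\item[(KP1)] The vertices are orthogonal idempotents.
\item[(KP2)] $\lambda\cdot\mu=\lambda\mu$ and $\mu^*\cdot\lambda^*=(\lambda\mu)^*$ whenever $r(\lambda)=s(\mu)$.
\item[(KP3)] $\lambda^*\mu=\sum\alpha\beta^*$, the sum being over the pairs $(\alpha,\beta)$ such that $\lambda\alpha=\mu\beta$ has degree $d(\lambda)\vee d(\mu)$.
\item[(KP4)] $\prod_{g\in G}(v-gg^*)=0$ for every finite exhaustive $G\subseteq v\Lambda$.
\end{enumerate}
It is $\Z^k$-graded, with $\mu\nu^*$ of degree $d(\mu)-d(\nu)$. If $\Lambda$ is the path category of a directed graph $E$, then $\KP_R(\Lambda)=L_R(E)$.

A possibly infinite path $x$, of degree $d(x)\in(\N\cup\{\infty\})^k$, is a family of paths $x(p,q)$ of degree $q-p$, for $p\le q\le d(x)$ in $\N^k$, such that $x(p,q)x(q,q')=x(p,q')$. It \emph{visits} the vertices $x(p)=x(p,p)$. Its \emph{tail} $\sigma^px$ is obtained by deleting $x(0,p)$. It is a \emph{boundary path} if, for every $p\le d(x)$ and every finite exhaustive $G\subseteq x(p)\Lambda$, the tail $\sigma^px$ begins with a member of $G$. The set $\partial\Lambda$ of boundary paths is closed under $x\mapsto\sigma^px$ and $x\mapsto\lambda x$. The \emph{boundary path groupoid} is
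$$\G=\{(x,p-q,y)\mid x,y\in\partial\Lambda,\ \sigma^px=\sigma^qy\},$$
with product $(x,m,y)(y,n,z)=(x,m+n,z)$. Let $Z(\mu)$ be the set of boundary paths that begin with $\mu$. For $r(\mu)=r(\nu)=v$ and finite $G\subseteq v\Lambda$, put
\begin{align*}
Z(\mu\setminus G)&=Z(\mu)\setminus\textstyle\bigcup_{g\in G}Z(\mu g),\\
Z(\mu,\nu\setminus G)&=\{(\mu x,d(\mu)-d(\nu),\nu x)\mid x\in Z(v\setminus G)\}.
\end{align*}
We omit $G$ when it is empty. The following facts are proved in \cite{FMY,Y} and \cite[Section 5]{CP}.

\begin{theorem}\label{model}
The sets $Z(\mu\setminus G)$ and $Z(\mu,\nu\setminus G)$ are bases of compact open sets for topologies that make $\G$ a Hausdorff ample groupoid with unit space $\partial\Lambda$. Every $Z(\lambda)$ is nonempty, and $x\mapsto\lambda x$ is a homeomorphism of $Z(r(\lambda))$ onto $Z(\lambda)$. The map $\mu\nu^*\mapsto1_{Z(\mu,\nu)}$ is a graded isomorphism of $\KP_R(\Lambda)$ onto the convolution algebra of locally constant functions $\G\to R$ with compact support.
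\end{theorem}

We identify these two algebras. For $k=1$ the theorem holds for graphs of any cardinality (see \cite[Section 1]{CMMS}), and therefore so do our algebraic results, whose proofs make no other use of countability.

Note that $\lambda\perp\mu$ if and only if $Z(\lambda)\cap Z(\mu)=\emptyset$. Hence $\tau\in G^\perp$ if and only if $Z(\tau)\subseteq Z(v\setminus G)$. Part (ii) below is a local form of the test by common extensions used by Lewin and Sims \cite{LS}.

\begin{lemma}\label{dense}
Let $G\subseteq v\Lambda$ be finite.
\begin{enumerate}[\rm (i)]
\item Every nonempty open subset of $Z(\lambda)$ contains a set $Z(\lambda\tau)$. In particular, $\bigcup_{\tau\in G^\perp}Z(\tau)$ is dense in $Z(v\setminus G)$.
\item Let $r(\mu)=r(\nu)=v$. Then $\mu x=\nu x$ for all $x\in Z(v\setminus G)$ if and only if $\mu\tau\not\perp\nu\tau$ for all $\tau\in G^\perp$.
\end{enumerate}
\end{lemma}
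\begin{proof}
(i). Using $x\mapsto\lambda x$, we may assume that $\lambda$ is a vertex. The open set contains a nonempty set $Z(\alpha\setminus G')$. By the definition of boundary path, $G'$ is not exhaustive. For $\beta\in G'^\perp$ we have $Z(\alpha\beta)\subseteq Z(\alpha\setminus G')$.

(ii). For necessity take $x\in Z(\tau)$. Conversely, suppose $\mu x\ne\nu x$ for some $x\in Z(v\setminus G)$. Then $x$ has an open neighborhood $V\subseteq Z(v\setminus G)$ with $\mu V\cap\nu V=\emptyset$. By (i), $V$ contains some $Z(\tau)$. Thus $\tau\in G^\perp$ and $\mu\tau\perp\nu\tau$.
\end{proof}

A function $\varphi$ on $\partial\Lambda$ is \emph{invariant} if $\varphi(\lambda x)=\varphi(x)$ whenever $\lambda x$ is defined. A set is invariant if its characteristic function is. The closure of an invariant set is invariant.

Let $\I$ be the interior of the \emph{isotropy} $\{(x,n,y)\in\G\mid x=y\}$. Products and inverses of open subsets of $\G$ are open, so $\I$ is a subgroupoid that contains the units and is stable under conjugation. Hence
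$$W_n=\{x\in\partial\Lambda\mid(x,n,x)\in\I\}$$
is open and invariant, and for every $Y\subseteq\partial\Lambda$ the set
$$\Pi(Y)=\{n\in\Z^k\mid Y\subseteq W_n\}$$
is a subgroup of $\Z^k$. The map $x\mapsto(x,n,x)$ is a homeomorphism of $W_n$ onto the part of $\I$ of degree $n$, since its inverse is an injective local homeomorphism.

\begin{lemma}\label{class}
The center of $\KP_R(\Lambda)$ is graded. Its elements of degree $n$ are the functions $(x,n,x)\mapsto\varphi(x)$, extended by zero, where $\varphi:\partial\Lambda\to R$ is locally constant and invariant and has compact support contained in $W_n$.
\end{lemma}
\begin{proof}
By \cite[Proposition 4.13]{S}, an element is central if and only if it is supported on the isotropy and is constant on conjugacy classes. Its support is open, and so lies in $\I$. The conjugates of $(x,n,x)$ are the elements $(y,n,y)$ such that $x$ and $y$ have a common tail. The statement follows.
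\end{proof}

\section{The tree and the periods of a closed path}\label{closed}

In this section we attach two invariants to a closed path $c$. Roughly speaking, both record what happens along the paths that leave the base of $c$, after we discard finitely many edges of the colors that $c$ does not use.

\begin{definitions}\label{treeper}
A \emph{closed path based at $v$} is a path $c$ with $s(c)=r(c)=v$. We allow the \emph{trivial} closed path $c=v$. The \emph{colors of $c$} are the indices $i$ with $d(c)_i>0$. Let $\F(c)$ be the family of all finite sets of edges that start at $v$ and whose colors are not colors of $c$. The \emph{tree} of $c$ is the hereditary set
$$T_c=\bigcap_{G\in\F(c)}r(G^\perp).$$
An element $n\in\Z^k$ is a \emph{period} of $c$ if there are $G\in\F(c)$ and paths $\mu,\nu$ ending at $v$ such that
$$n=d(\mu)-d(\nu)\qquad\text{and}\qquad\mu\tau\not\perp\nu\tau\ \text{ for every }\tau\in G^\perp.$$
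The set of periods of $c$ is denoted by $\Per(c)$.
\end{definitions}

For $G=\emptyset$, this relation between $\mu$ and $\nu$ is the one used to define the periodicity group in \cite{CKSS}. Since $\F(c)$ is closed under unions, the families $\{r(G^\perp)\}$ and $\{Z(v\setminus G)\}$, for $G\in\F(c)$, are downward directed.

\begin{notation}
For a closed path $c$ based at $v$ put
$$Y(c)=\bigcap_{G\in\F(c)}Z(v\setminus G).$$
This is the compact set of boundary paths that start at $v$ and use only colors of $c$. By compactness, every open set containing $Y(c)$ contains $Z(v\setminus G)$ for some $G\in\F(c)$. In particular, $T_c\neq\emptyset$ implies $Y(c)\ne\emptyset$.
\end{notation}

\begin{lemma}\label{tail}
If $x\in\partial\Lambda$ visits only finitely many vertices, then $x$ has a tail in $Y(c)$ for some closed path $c$.
\end{lemma}
\begin{proof}
Passing to a tail, we may assume that each $d(x)_i$ is $0$ or $\infty$. Let $p$ be the sum of those $\varepsilon_i$ with $d(x)_i=\infty$. There are $j<j'$ with $x(jp)=x(j'p)$. Then $c=x(jp,j'p)$ is closed and $\sigma^{jp}x\in Y(c)$.
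\end{proof}

The next lemma is the main tool. Its proof rests on the fact that, for large $N$, the paths $c^Nx$ with $x\in Y(c)$ are all close to each other.

\begin{lemma}\label{pump}
Let $c$ be a closed path based at $v$ with $Y(c)\ne\emptyset$.
\begin{enumerate}[\rm (i)]
\item Every locally constant invariant function $\varphi$ on $\partial\Lambda$ is constant on $Z(v\setminus G)$ for some $G\in\F(c)$.
\item $\Per(c)=\Pi(Y(c))$. In particular, $\Per(c)$ is a group. Its elements are supported on the colors of $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). Cover $Z(v)$ by finitely many basic sets on which $\varphi$ is constant. This gives paths $\lambda_1,\dots,\lambda_l$ such that, for $y\in Z(v)$, the value $\varphi(y)$ depends only on which of the sets $Z(\lambda_j)$ contain $y$. Let $N$ exceed all coordinates of all the $d(\lambda_j)$, and let $x\in Y(c)$.

If $\lambda_j$ uses a color that is not a color of $c$, then $c^Nx\notin Z(\lambda_j)$. Otherwise $d(\lambda_j)\le d(c^N)$, and $c^Nx\in Z(\lambda_j)$ if and only if $c^N$ extends $\lambda_j$. Thus $\varphi(x)=\varphi(c^Nx)$ does not depend on $x\in Y(c)$. The set on which $\varphi$ takes this value is open and contains $Y(c)$, so it contains some $Z(v\setminus G)$.

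(ii). Let $n\in\Per(c)$, with $\mu,\nu,G$ as in Definitions \ref{treeper}. By Lemma \ref{dense} (ii), the open set $Z(\mu,\nu\setminus G)$ lies in the isotropy. Hence $Z(\nu\setminus G)\subseteq W_n$, and invariance gives $Y(c)\subseteq Z(v\setminus G)\subseteq W_n$.

Conversely, let $Y(c)\subseteq W_n$. Cover the compact set $\{(x,n,x)\mid x\in Y(c)\}$ by finitely many sets $Z(\alpha_j,\beta_j\setminus G_j)\subseteq\I$, each of which meets it. The paths $\alpha_j,\beta_j$ are initial segments of elements of $Y(c)$, so they use only colors of $c$. Therefore
$$n=d(\alpha_j)-d(\beta_j),\qquad m:=\textstyle\bigvee_jd(\beta_j)\qquad\text{and}\qquad m+n=\bigvee_jd(\alpha_j)$$
are supported on these colors. Choose $N$ with $d(c^N)\ge m\vee(m+n)$. The set
$$\{x\in Z(v)\mid c^Nx\in\textstyle\bigcup_jZ(\beta_j\setminus G_j)\}$$
is open, and it contains $Y(c)$ because $cY(c)\subseteq Y(c)$. So it contains $Z(v\setminus G)$ for some $G\in\F(c)$.

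Let $x\in Z(v\setminus G)$ and $y=c^Nx$. For some $j$ we have $\sigma^{d(\beta_j)}y=\sigma^{d(\alpha_j)}y$. Applying $\sigma^{m-d(\beta_j)}$ gives $\sigma^my=\sigma^{m+n}y$. This says that $\mu x=\nu x$, where
$$\mu=c^N(m,d(c^N)),\qquad\nu=c^N(m+n,d(c^N)).$$
These paths do not depend on $x$, and $d(\mu)-d(\nu)=n$. By Lemma \ref{dense} (ii), $n\in\Per(c)$.
\end{proof}

\begin{definitions}\label{classes}
Let $P$ be the union of the trees $T_c$ of all closed paths. For $u,w\in P$ write $u\sim^1w$ if some $T_c$ contains both. Let $\sim$ be the transitive closure of $\sim^1$, and put $X=P/{\sim}$. Each class $H\in X$ is a union of trees, hence hereditary.

A closed path $c$ \emph{belongs to $H$} if $T_c$ meets $H$, equivalently, if $\emptyset\ne T_c\subseteq H$. The \emph{period group} of $H$ is
$$\Per(H)=\bigcap\{\Per(c)\mid c\text{ belongs to }H\}.$$
We denote by $X_f$ the set of those $H\in X$ such that:
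\begin{enumerate}
\item[(F1)] only finitely many vertices connect to $H$;
\item[(F2)] for every $c$ belonging to $H$ there is $G\in\F(c)$ with $r(G^\perp)\subseteq H$.
\end{enumerate}
\end{definitions}

Both $T_c$ and $\Per(c)$ depend only on the base and the colors of $c$. So, for $H\in X_f$, the group $\Per(H)$ is a finite intersection. If $\Lambda$ is \emph{row-finite}, that is, each vertex emits finitely many edges, then $\F(c)$ has a largest member and (F2) is automatic.

\begin{example}\label{rankone}
Let $k=1$ and let $c$ be a closed path based at $v$.

If $c$ has positive length, then $\F(c)=\{\emptyset\}$ and $T_c=T(v)$. Thus two vertices reached from one cycle are related, as in \cite[Definitions 3.8 (ii)]{CMMSS}. Suppose that $\mu x=\nu x$ for all $x\in Z(v)$, with $\mu$ longer than $\nu$. Then $\mu=\nu\kappa$ with $\kappa$ closed, and $x=\kappa x$ for all $x\in Z(v)$. So $Z(v)=\{\kappa\kappa\cdots\}$, and $\kappa$ is a power of a cycle without exits. Hence $\Per(c)=l\Z$ if $v$ lies on a cycle of length $l$ without exits, and $\Per(c)=0$ otherwise.

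Now let $c$ be trivial. If $v$ is regular, then $T_c=\emptyset$. If $v$ is a sink, then $T_c=\{v\}$. If $v$ is an infinite emitter, then $T_c$ consists of the vertices that lie in $T(r(e))$ for infinitely many edges $e$ starting at $v$. Whenever $T_c\ne\emptyset$, Lemma \ref{pump} (ii) gives $\Per(c)=0$.
\end{example}

\section{The center of the Kumjian-Pask algebra of a finitely aligned graph}\label{center}

Our aim in this section is to prove the structure theorem. We first show that the classes in $X_f$ correspond to the minimal nonempty compact open invariant subsets of $\partial\Lambda$.

\begin{notation}
For a hereditary set $H$ let $O(H)=\bigcup_{r(\lambda)\in H}Z(\lambda)$. This is the open invariant set of boundary paths that visit $H$. Let $U_H$ be its closure. If $H$ and $H'$ are disjoint hereditary sets, then $O(H)\cap O(H')=\emptyset$, because $x(p)\in H$ and $x(q)\in H'$ would give $x(p\vee q)\in H\cap H'$.
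\end{notation}

\begin{lemma}\label{meet}
Let $H$ be hereditary, $G\subseteq v\Lambda$ finite, and $c$ a closed path.
\begin{enumerate}[\rm (i)]
\item If $r(G^\perp)\subseteq H$, then $Z(v\setminus G)\subseteq U_H$.
\item $Z(v\setminus G)$ meets $U_H$ if and only if $r(G^\perp)$ meets $H$. In particular, $Z(v)$ meets $U_H$ if and only if $v$ connects to $H$.
\item If $T_c$ meets $H$, then $Y(c)$ meets $U_H$. The converse holds if $H$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). This follows from the density statement in Lemma \ref{dense} (i).

(ii). If the open set $Z(v\setminus G)$ meets $U_H$, it meets some $Z(\lambda)$ with $r(\lambda)\in H$. It then contains some $Z(\lambda\tau)$, so $\lambda\tau\in G^\perp$ and $r(\lambda\tau)\in H$. The converse is clear.

(iii). By (ii) and compactness, $Y(c)$ meets $U_H$ if and only if $r(G^\perp)\cap H\neq\emptyset$ for every $G\in\F(c)$. These sets form a downward directed family with intersection $T_c\cap H$. If $H$ is finite, the family has a least member.
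\end{proof}

\begin{proposition}\label{atoms}
Let $\Lambda$ be a finitely aligned $k$-graph.
\begin{enumerate}[\rm (i)]
\item For $H\in X$, every locally constant invariant function is constant on $U_H$.
\item For $H\in X_f$, the set $U_H$ is nonempty, compact and open, and $\Pi(U_H)=\Per(H)$. These sets are pairwise disjoint.
\item Every compact open invariant subset of $\partial\Lambda$ is a finite union of sets $U_H$ with $H\in X_f$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i). Let $\varphi$ be such a function and let $c$, based at $v$, belong to $H$. By Lemma \ref{pump} (i), $\varphi$ is constant on $Z(v\setminus G)$ for some $G\in\F(c)$. Every $w\in T_c$ is the range of some $\tau\in G^\perp$, so by invariance $\varphi$ is constant on $\bigcup_{w\in T_c}Z(w)$. By the definition of $\sim$, it is constant on $\bigcup_{w\in H}Z(w)$. Hence it is constant on $O(H)$, and on its closure.

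(ii). We claim that $x\in U_H$ if and only if $x$ has a tail in $Y(c)$ for some $c$ belonging to $H$. Let $x\in U_H$. By invariance and Lemma \ref{meet} (ii), every vertex visited by $x$ connects to $H$. By (F1) and Lemma \ref{tail}, $x$ has a tail in some $Y(c)$. This tail lies in $U_H$, and $H$ is finite by (F1). So $c$ belongs to $H$ by Lemma \ref{meet} (iii). Conversely, if $c$ is based at $v$ and belongs to $H$, then (F2) and Lemma \ref{meet} (i) give $G\in\F(c)$ with
$$Y(c)\subseteq Z(v\setminus G)\subseteq U_H.$$
This proves the claim.

The same inclusions show that $U_H$ is open: if $x=\lambda y$ with $y\in Y(c)$, then $x\in Z(\lambda\setminus G)\subseteq U_H$. The set $U_H$ is closed and, by (F1), is covered by finitely many sets $Z(v)$, so it is compact. It is nonempty because $H$ is. Since each $W_n$ is invariant, the claim and Lemma \ref{pump} (ii) give
$$\Pi(U_H)=\bigcap_{c\text{ belongs to }H}\Pi(Y(c))=\Per(H).$$
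Finally, let $H'\ne H$ be another class. The open set $O(H')$ misses $O(H)$, hence misses $U_H$. As $U_H$ is open, it misses $U_{H'}$.

(iii). Let $U$ be compact, open and invariant, and let $S$ be the finite set of vertices $w$ such that $Z(w)$ meets $U$. We first prove:
\begin{equation}\tag{\dag}
\text{if $Y(c)$ meets $U$, then }T_c=r(G^\perp)\ne\emptyset\text{ for some }G\in\F(c).
\end{equation}
Let $v$ be the base of $c$. Lemma \ref{pump} (i), applied to $1_U$, gives $G_0\in\F(c)$ with $Z(v\setminus G_0)\subseteq U$. For $G\supseteq G_0$ in $\F(c)$, the set $r(G^\perp)$ lies in $S$ by invariance, and it is nonempty by Lemma \ref{dense} (i). A downward directed family of subsets of $S$ has a least member, and (\dag) follows.

Now let $x\in U$. It visits only vertices of $S$, so it has a tail in some $Y(c)$, and this tail lies in $U$. By (\dag), $c$ belongs to a class $H\in X$ and $r(G^\perp)\subseteq H$ for some $G\in\F(c)$. Thus $x\in U_H$ by Lemma \ref{meet} (i). Part (i), applied to $1_U$, gives $U_H\subseteq U$.

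It remains to see that $H\in X_f$. Every vertex that connects to $H$ lies in $S$ by Lemma \ref{meet} (ii), so (F1) holds. If $c'$ belongs to $H$, then $Y(c')$ meets $U_H\subseteq U$ by Lemma \ref{meet} (iii), and (\dag) gives (F2). So $U$ is a union of open sets $U_H$ with $H\in X_f$, and by compactness the union is finite.
\end{proof}

\begin{notation}
For $H\in X_f$ and $n\in\Per(H)$, let $z_{H,n}$ be the characteristic function of $\{(x,n,x)\mid x\in U_H\}$. By Proposition \ref{atoms} (ii) this set is compact and open in $\G$, so $z_{H,n}\in\KP_R(\Lambda)$.
\end{notation}

\begin{theorem}\label{main}{\rm\bf (Structure Theorem for the center of a Kumjian-Pask algebra).}
Let $\Lambda$ be a finitely aligned $k$-graph and $R$ a commutative unital ring. Then
$$\{z_{H,n}\mid H\in X_f,\ n\in\Per(H)\}$$
is an $R$-basis of the center of $\KP_R(\Lambda)$, and there is an isomorphism of $\Z^k$-graded $R$-algebras
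$$\cen(\KP_R(\Lambda))\cong\bigoplus_{H\in X_f}R[\Per(H)].$$
In particular, the center is a direct sum of Laurent polynomial algebras over $R$ in at most $k$ variables.
\end{theorem}
\begin{proof}
By Lemma \ref{class}, each $z_{H,n}$ is central of degree $n$. These elements have nonempty disjoint supports, so they are linearly independent.

Take a central element $a$ of degree $n$, and let $\varphi$ be the corresponding function in Lemma \ref{class}. Its support is compact, open and invariant. By Proposition \ref{atoms}, it is a disjoint union $U_{H_1}\sqcup\dots\sqcup U_{H_l}$ with $H_j\in X_f$, and $\varphi$ has a constant value $a_j$ on $U_{H_j}$. Since the support lies in $W_n$, we have $n\in\Pi(U_{H_j})=\Per(H_j)$. Therefore $a=\sum_ja_jz_{H_j,n}$.

Finally, convolution gives $z_{H,n}z_{H',m}=\delta_{H,H'}z_{H,n+m}$, and each $\Per(H)$ is free abelian of rank at most $k$.
\end{proof}

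\begin{remark}
The basis can be written in terms of the generators. By the proof of Proposition \ref{atoms} (ii), $U_H$ is a finite union of sets $Z(\lambda_j\setminus G_j)$, where $v_j=r(\lambda_j)$ is the base of a closed path $c_j$ belonging to $H$ and $G_j\in\F(c_j)$. Before extracting this finite cover, we may enlarge each $G_j$ so that, together with paths $\mu_j,\nu_j$, it witnesses $n\in\Per(c_j)$. Put $q_j=v_j\prod_{g\in G_j}(v_j-gg^*)$. Then $\nu_j^*\mu_jq_j$ is the characteristic function of $\{(x,n,x)\mid x\in Z(v_j\setminus G_j)\}$. Hence, with $1$ a formal unit,
$$z_{H,n}=\sum_j\lambda_j\nu_j^*\mu_jq_j\lambda_j^*\prod_{i<j}(1-\lambda_iq_i\lambda_i^*).$$
\end{remark}

In rank one we recover the structure found in \cite{CMMSS} and \cite{CMMS}.

\begin{corollary}\label{leavitt}
Let $E$ be an arbitrary graph. Let $X_f^c$ be the family of vertex sets of those cycles without exits at which only finitely many paths end without using an edge of the cycle. Then $X_f^c\subseteq X_f$ and
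$$\cen(L_R(E))\cong\bigoplus_{X_f\setminus X_f^c}R\ \oplus\ \bigoplus_{X_f^c}R[t,t^{-1}].$$
\end{corollary}
\begin{proof}
We use Example \ref{rankone}. Let $H\in X_f$ have $\Per(H)\neq0$. Every closed path belonging to $H$ is then a positive power of a cycle without exits. The trees of such cycles are equal or disjoint, so $H$ is the vertex set of one of them. Consider the finitely many vertices outside $H$ that connect to $H$. None lies on a cycle, and none emits infinitely many edges whose ranges connect to $H$, since otherwise a further closed path would belong to $H$. Hence $H\in X_f^c$.

Conversely, let $H\in X_f^c$. The finiteness of the set of paths into $H$ gives (F1), and shows that $T_c$ misses $H$ for every $c$ based outside $H$. So $H\in X_f$ and $\Per(H)=|H|\Z$. Now apply Theorem \ref{main}.
\end{proof}

In \cite[Theorem 3.27]{CMMSS} the set $X_f^c$ must be understood in this sense, in agreement with \cite[Theorem 3.24]{CMMSS}: a cycle without exits that is reached from another cycle gives no Laurent summand.

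We say that $\Lambda$ has \emph{no sinks} if every vertex emits an edge of every color. If $\Lambda$ is also row-finite, its boundary paths are the \emph{infinite paths}, those of degree $(\infty,\dots,\infty)$, and the theorem takes a simpler form.

\begin{corollary}\label{rowfinite}
Let $\Lambda$ be row-finite with no sinks.
\begin{enumerate}[\rm (i)]
\item $u\sim^1w$ if and only if $u,w\in T(v)$ for the base $v$ of a closed path that uses all $k$ colors. The set $X_f$ consists of the classes satisfying {\rm (F1)}.
\item For $H\in X_f$, we have $n\in\Per(H)$ if and only if $\sigma^{n^+}x=\sigma^{n^-}x$ for every infinite path $x$ starting in $H$.
\item If $\Lambda^0$ is finite, then $X_f$ can be computed, and it can be decided whether a given $n$ lies in $\Per(H)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i). Let $c$ be based at $v$. The edges of color $i$ starting at $v$ form a finite exhaustive set, so $T_c=\emptyset$ if $c$ omits a color. Otherwise $\F(c)=\{\emptyset\}$ and $T_c=T(v)$.

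(ii). Let $c$ be based at $v$ and use all colors. Suppose $\mu x=\nu x$ on $Z(v)$ and $d(\mu)-d(\nu)=n$. Applying $\sigma^{d(\mu)\vee d(\nu)}$ gives $\sigma^{n^-}=\sigma^{n^+}$ on $Z(v)$. Conversely, suppose this equality holds and choose $N$ with $m=d(c^N)\ge n^++n^-$. Applying it to $c^Nx$ gives $c^N(n^-,m)x=c^N(n^+,m)x$ for all $x\in Z(v)$, so $n\in\Per(c)$. The equality passes to tails, and $H$ is the union of the sets $T_c=T(v)$ with $c$ belonging to $H$. This proves (ii).

(iii). By (i), $X_f$ is found from the strongly connected components of the finite colored graph of edges. An infinite path is determined by its edges, and $H$ is hereditary. So the condition in (ii) says that $\lambda(n^+,n^++\varepsilon_i)=\lambda(n^-,n^-+\varepsilon_i)$ for every $i$ and each of the finitely many paths $\lambda$ of degree $n^++n^-+\varepsilon_i$ starting in $H$.
\end{proof}

\begin{examples}
(i). For $0\le m\le k$, the $k$-graph with one vertex and one loop of each of the first $m$ colors has algebra $R[t_1^{\pm1},\dots,t_m^{\pm1}]$. Taking disjoint unions, we see that every countable direct sum allowed by the last sentence of Theorem \ref{main} occurs.

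(ii). Let $\pi$ be a permutation of $\N$. Consider the $2$-graph with two vertices $v,w$, loops $a$ at $v$ and $b$ at $w$ of color $1$, and edges $f_j$ ($j\in\N$) of color $2$ from $v$ to $w$, with $af_j=f_{\pi(j)}b$. It is finitely aligned. The trivial closed paths have empty trees, while $T_a=T_b=\{w\}$. The only class is $H=\{w\}$, and it lies in $X_f$. From $a^pf_j=f_{\pi^p(j)}b^p$ we get
$$\Per(b)=\Z\times0,\qquad\Per(a)=\{(n,0)\mid\pi^n\text{ moves only finitely many }j\}.$$
So the center is $R[t,t^{-1}]$ if $\pi$ has finite order, and $R$ otherwise. In both cases $(x,\varepsilon_1,x)\in\G$ for every boundary path $x$. Thus the periods of the individual boundary paths do not determine the center.
\end{examples}

Completing the algebra produces no unexpected central elements. For finite directed graphs, compare \cite{AA}.

\begin{corollary}\label{cstar}
The center of $C^*(\Lambda)$ is the closure of $\cen(\KP_{\mathbb C}(\Lambda))$. It is isomorphic to $C_0(\bigsqcup_{H\in X_f}\mathbb T^{m_H})$, where $m_H$ is the rank of $\Per(H)$.
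\end{corollary}
\begin{proof}
The algebra $C^*(\Lambda)$ is the reduced $C^*$-algebra of $\G$ (see \cite{FMY,Y}). So it maps injectively and continuously into $C_0(\G)$, with products given by convolution \cite[Proposition II.4.2]{R}. Its center is invariant under the gauge action of $\mathbb T^k$, and is therefore the closed span of its homogeneous elements.

Let $a$ be central of degree $n$. It commutes with $1_V$ for every compact open $V\subseteq\partial\Lambda$, so it vanishes off the isotropy and, being continuous, off $\I$. Put $\varphi(x)=a(x,n,x)$ on $W_n$ and $\varphi=0$ elsewhere. The identities $\lambda^*a\lambda=a\,r(\lambda)$ show that $\varphi$ is invariant.

For $\delta>0$ the set $\{|\varphi|\ge\delta\}$ is compact, so its elements start in a finite set $S$ of vertices. Take disjoint open discs in $\{|\zeta|>\delta\}$, each containing a value of $\varphi$. Their preimages are disjoint, open and invariant. By Lemma \ref{dense} (i), each contains $Z(w)$ for some $w\in S$. So $\varphi$ has at most $|S|$ values of modulus greater than $\delta$.

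It follows that the nonzero level sets of $\varphi$ are compact and open. By Proposition \ref{atoms}, $a=\sum_H a_Hz_{H,n}$ pointwise, where $H$ runs over the classes in $X_f$ with $n\in\Per(H)$ and $a_H\to0$. The sum converges in norm, since the $z_{H,n}$ are unitaries in orthogonal direct summands. This proves the first statement. The closure of $\mathbb C[\Per(H)]$ is a nonzero quotient of $C(\mathbb T^{m_H})$. By the gauge action the kernel is translation invariant, hence zero.
\end{proof}

\section{The center of the algebra of a one-vertex 2-graph}\label{undec}

Corollary \ref{rowfinite} computes the center of the algebra of a finite $k$-graph without sinks one degree at a time. In this section we show that it cannot be computed in all degrees at once.

Let $B$ be a finite set with $|B|\ge2$ and let $\theta$ be a permutation of $B\times B$. There is a $2$-graph $\Lambda_\theta$ with one vertex $v$, edges $e_a$ of color $1$ and $f_a$ of color $2$ for $a\in B$, and factorizations
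$$e_af_b=f_{a'}e_{b'},\qquad(a',b')=\theta(a,b)$$
(see \cite[Section 6]{KP} or \cite[Section 2]{DY}). By Corollary \ref{rowfinite}, $X_f$ has the single element $\{v\}$. We denote its period group by $\Per(\theta)$, so that
$$\cen(\KP_R(\Lambda_\theta))\cong R[\Per(\theta)].$$

\begin{notation}
Let $g$ be a permutation of $D\times D$ for a finite set $D$. We write $g_0$ for the permutation of $D^\Z$ that applies $g$ to each pair of positions $(2j,2j+1)$, and $g_1$ for the one that applies $g$ to each pair $(2j+1,2j+2)$.
\end{notation}

\begin{proposition}\label{brick}
$\Per(\theta)=\{(n,-n)\mid n\in\Z,\ (\theta_1\theta_0)^n=\id\}$.
\end{proposition}
\begin{proof}
We use Corollary \ref{rowfinite} (ii). On infinite paths the map $\sigma^p$ is exactly $|B|^{p_1+p_2}$-to-one. Hence every period has the form $(n,-n)$, and we may assume $n\ge0$.

Call a labelling of the unit edges of $\Z^2$ by elements of $B$ a \emph{tiling} if $\theta(\text{bottom},\text{right})=(\text{left},\text{top})$ in every unit square. Infinite paths of $\Lambda_\theta$ are the same as labellings of the quadrant $\N^2$ with this property. A tiling restricts to an infinite path on each translate of the quadrant. Conversely, every infinite path extends to a tiling, by repeatedly prefixing a path of degree $(1,1)$. So $(n,-n)\in\Per(\theta)$ if and only if every tiling is invariant under translation by $(-n,n)$.

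Give the edge from $p$ to $p+\varepsilon_i$ the \emph{position} $p_1+p_2$. For $m\in\Z$, the edges joining the diagonals $p_2-p_1=m-1$ and $p_2-p_1=m$ form a staircase with exactly one edge in each position. Let $w_m\in B^\Z$ be its sequence of labels.

Consider the unit square with lower left corner $p$, and put $m=p_2-p_1$ and $j=p_1+p_2$, so that $j\equiv m\pmod 2$. Its bottom and right labels are $w_m(j),w_m(j+1)$. Its left and top labels are $w_{m+1}(j),w_{m+1}(j+1)$. Thus a labelling is a tiling if and only if
$$w_{m+1}=\theta_0(w_m)\ \text{ for even }m,\qquad w_{m+1}=\theta_1(w_m)\ \text{ for odd }m.$$
Therefore tilings correspond bijectively to sequences $w_0\in B^\Z$, and $w_{2n}=(\theta_1\theta_0)^n(w_0)$. Translation by $(-n,n)$ preserves positions and carries the staircase $0$ to the staircase $2n$. So it fixes every tiling if and only if $(\theta_1\theta_0)^n=\id$.
\end{proof}

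A \emph{cellular automaton of radius $\rho$} over a finite alphabet $A$, with $|A|\ge 2$, is a map $F:A^\Z\to A^\Z$ given by $F(x)_i=f(x_{i-\rho},\dots,x_{i+\rho})$ for a \emph{local rule} $f$. It is \emph{reversible} if it has an inverse that is a cellular automaton. We will use the following result.

\begin{theorem}[Kari and Ollinger \cite{KO}]\label{KO}
No algorithm decides, given the local rule of a reversible cellular automaton $F$, whether $F^n=\id$ for some $n\ge1$.
\end{theorem}

The first half of the next proof is the known representation of $F\times F^{-1}$ by block permutations (see Kari \cite{K} and Arrighi and Nesme \cite{AN}). It uses two different permutations, and the second half merges them into one.

\begin{proposition}\label{encode}
From the local rule of a reversible cellular automaton $F$ one can compute a finite set $B$ and a permutation $\theta$ of $B\times B$ such that $\theta_1\theta_0$ has the same order, finite or infinite, as $F$.
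\end{proposition}
\begin{proof}
Find $F^{-1}$ by trying all local rules in turn, and let $\rho\ge1$ be a common radius for $F$ and $F^{-1}$. Regard $(x,y)\in A^\Z\times A^\Z$ as a row of cells, the cell $i$ holding $(x_i,y_i)$. For $J\subseteq\Z$ let $s_J$ interchange $x_i$ and $y_i$ for all $i\in J$. Put
$$\Phi=F\times\id,\qquad\kappa_J=\Phi^{-1}s_J\Phi.$$
Then $\kappa_J\kappa_{J'}=\kappa_{J\cup J'}$ for disjoint $J,J'$. The involution $\kappa_{\{i\}}$ changes only cells within distance $\rho$ of $i$, and their new contents depend only on the cells within distance $3\rho$ of $i$. So it acts as a permutation of the possible contents of the cells $i-3\rho,\dots,i+3\rho$, the same one for every $i$.

Let $L=6\rho$, and call the cells $jL,\dots,(j+1)L-1$ the block $j$. This identifies $A^\Z\times A^\Z$ with $D^\Z$, where $D=(A\times A)^L$. Put
$$J_j=\{jL+3\rho,\dots,(j+1)L+3\rho-1\}.$$
Then $\kappa_{J_j}$ acts on the blocks $j,j+1$ by a permutation $g$ of $D\times D$ that does not depend on $j$, and it fixes the other blocks. Taking pointwise limits of finite products, we obtain $g_0=\kappa_J$ and $g_1=\kappa_{\Z\setminus J}$, where $J=\bigcup_{j\text{ even}}J_j$. Hence $g_1g_0=\kappa_\Z$.

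Let $h$ be $g$ followed by the interchange of the two entries in every cell of both blocks. Then $h_1=s_\Z g_1$, and
$$h_1g_0=s_\Z\Phi^{-1}s_\Z\Phi=F\times F^{-1}.$$

Now put $B=D\times D$ and define
$$\theta\big((a,a'),(b,b')\big)=\big((\bar a',\bar a),(\bar b',\bar b)\big),\quad\text{where }(\bar a,\bar b)=g(a,b),\ (\bar a',\bar b')=h(a',b').$$
On $B^\Z=D^\Z\times D^\Z$ we have $\theta_i(u,u')=(h_iu',g_iu)$ for $i=0,1$. Therefore
$$\theta_1\theta_0=h_1g_0\times g_1h_0.$$
The shift by one block conjugates $g_1h_0$ to $g_0h_1$, which is conjugate to $h_1g_0$. So both factors have the order of $F\times F^{-1}$, which is the order of $F$.
\end{proof}

\begin{theorem}\label{undecidable}
Fix a nonzero commutative unital ring $R$ and a field $K$. For a permutation $\theta$ of $B\times B$, with $2\le|B|<\infty$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\Per(\theta)=0$.
\item The center of $\KP_R(\Lambda_\theta)$ consists of the scalars.
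\item $\KP_K(\Lambda_\theta)$ is simple.
\item $C^*(\Lambda_\theta)$ is simple.
\end{enumerate}
When they fail, $\cen(\KP_R(\Lambda_\theta))\cong R[t,t^{-1}]$. No algorithm decides, given $B$ and $\theta$, whether they hold.
\end{theorem}
\begin{proof}
By Proposition \ref{brick}, $\Per(\theta)$ is zero or infinite cyclic. Theorem \ref{main} gives the equivalence of (i) and (ii), and the center in the other case.

By \cite[Theorem 6.1]{ACHR} and \cite[Theorem 3.1 and Lemma 3.2]{RS}, each of (iii) and (iv) holds if and only if $\Lambda_\theta$ is cofinal and has no local periodicity. Cofinality is automatic with one vertex. Local periodicity means that $\sigma^p=\sigma^q$ on all infinite paths for some $p\ne q$. The shifts are surjective, so this equality is equivalent to $\sigma^{n^+}=\sigma^{n^-}$ for $n=p-q$, that is, to $p-q\in\Per(\theta)$. Hence (iii) and (iv) are equivalent to (i).

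Given a reversible cellular automaton $F$, construct $\theta$ as in Proposition \ref{encode}. By Proposition \ref{brick}, (i) holds if and only if $F$ has infinite order. An algorithm deciding (i) would contradict Theorem \ref{KO}.
\end{proof}

\begin{remark}
The undecidability holds in every rank $k\ge2$, since $\Lambda_\theta$ is a $k$-graph with no edges of the remaining colors. Moreover, by Corollary \ref{rowfinite} (iii), when $\Per(\theta)\neq0$ the least $n>0$ with $(n,-n)\in\Per(\theta)$ is not bounded by any computable function of $|B|$. Davidson and Yang \cite[Section 4]{DY} had found an example with $|B|=4$ and $n=12$.
\end{remark}

\section{The extended centroid}\label{centroid}

In this section $A=\KP_K(\Lambda)$. Recall that the \emph{extended centroid} $\C(A)$ of a semiprime ring consists of the $A$-bimodule maps $J\to A$ defined on essential ideals $J$, two maps being identified if they agree on an essential ideal \cite[Section 2.3]{BMM}. We will see that it is also described by periods, and that no finiteness condition is involved.

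\begin{definitions}
For a vertex $v$, let $\Gamma(v)$ be the subgroup of $\Z^k$ generated by the differences $d(\mu)-d(\nu)$, where $\mu,\nu$ end at $v$ and $\mu\tau\not\perp\nu\tau$ for all $\tau\in v\Lambda$. Clearly $\Gamma(v)\subseteq\Gamma(w)$ for $w\in T(v)$. Call $v$ \emph{stable} if equality holds for all $w\in T(v)$.

A \emph{domain} is a hereditary set of stable vertices to which every vertex connects. By the ascending chain condition in $\Z^k$, the set of all stable vertices is a domain. The intersection of two domains is a domain.

Write $K(\Gamma)\subseteq K(t_1,\dots,t_k)$ for the field of fractions of $K[\Gamma]$. Consider the functions $g$, each defined on a domain, such that
$$g(v)\in K(\Gamma(v))\qquad\text{and}\qquad g(w)=g(v)\ \text{ for all }w\in T(v).$$
Identify two of them if they agree on a domain. With pointwise operations we obtain a $K$-algebra, denoted by $\mathcal R(\Lambda)$.
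\end{definitions}

For a hereditary set $D$, let $I(D)$ be the ideal of functions supported on $\{(x,m,y)\in\G\mid x\in O(D)\}$. Suppose $\Gamma(v)=\Gamma$ for all $v\in D$. By Lemma \ref{dense} (ii) and the invariance of the sets $W_n$, we have $\Gamma\subseteq\Pi(O(D))$. So $K[\Gamma]$ acts on $I(D)$ by
$$(t^n\cdot a)(x,m,y)=a(x,m-n,y).$$
Indeed, $t^n\cdot a$ is the product of $a$, on either side, with the characteristic function of $\{(x,n,x)\mid x\in V\}$ for a large compact open $V\subseteq O(D)$. The action commutes with left and right multiplication by $A$. It is torsion-free: order $\Z^k$ lexicographically and look at the component of highest degree.

The next lemma plays the role of the Reduction Theorem for Leavitt path algebras (see \cite[Theorem 1.3]{CMMSS}).

\begin{lemma}\label{reduce}
\begin{enumerate}[\rm (i)]
\item If $v$ is stable and $a\in vAv$, then $\tau^*a\tau=p\cdot r(\tau)$ for some $\tau\in v\Lambda$ and $p\in K[\Gamma(v)]$.
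\item Let $D$ be a domain. Every nonzero ideal $J$ contains an element $p\cdot w$ with $w\in D$ and $0\ne p\in K[\Gamma(w)]$. If $J\subseteq I(T(u))$, we can take $w\in T(u)$. In particular, $A$ is semiprime.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). The element $a$ is a linear combination of functions $1_V\in vAv$, with $V$ a compact open bisection of a single degree $n$. For any $\tau$, the element $\tau^*1_V\tau$ is again of this form, and the conclusion persists when $\tau$ is extended. So we may treat the terms one after another, and assume that $a=1_V\ne0$.

Suppose $V$ contains $(x,n,y)$ with $x\ne y$. Then $y$ has a neighborhood that $V$ moves off itself. If $Z(\tau)$ lies in this neighborhood, then $\tau^*a\tau=0$.

Otherwise $V$ lies in the isotropy. By Lemma \ref{dense} (i) it contains a set $Z(\mu,\tau)$. Then $\mu x=\tau x$ for all $x\in Z(r(\tau))$. Hence $n\in\Gamma(r(\tau))=\Gamma(v)$ and $\tau^*a\tau=t^n\cdot r(\tau)$.

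(ii). Let $0\ne a\in J$. By Lemma \ref{dense} (i), $a$ is a nonzero constant on some $Z(\alpha,\beta)$. If $a\in I(T(u))$, then $r(\alpha)$ connects to $T(u)$. Extending $\alpha$ and $\beta$ by a common path, we may assume that $v=r(\alpha)$ lies in $D$, and in $T(u)$ in the latter case. The element $b=\alpha^*a\beta\in J\cap vAv$ is nonzero at $(x,0,x)$ for every $x\in Z(v)$. So $\tau^*b\tau\ne0$ for every $\tau\in v\Lambda$, and (i) applies. Finally, $(p\cdot w)^2=p^2\cdot w\neq0$, so $J^2\ne0$.
\end{proof}

\begin{theorem}\label{extended}
For every finitely aligned $k$-graph $\Lambda$ and every field $K$,
$$\C(\KP_K(\Lambda))\cong\mathcal R(\Lambda).$$
\end{theorem}
\begin{proof}
Let $\phi:J\to A$ be a bimodule map on an essential ideal. Let $D_\phi$ be the set of stable vertices $w$ for which there are $p,q\in K[\Gamma(w)]$ with
$$p\ne0,\qquad p\cdot w\in J,\qquad\phi(p\cdot w)=q\cdot w,$$
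and put $g_\phi(w)=q/p$. If $(p',q')$ is another such pair, then $p'q\cdot w=\phi(pp'\cdot w)=pq'\cdot w$, so $g_\phi$ is well defined. Multiplying by $\tau^*$ on the left and by $\tau$ on the right, we see that $D_\phi$ is hereditary and that $g_\phi$ is constant on each $T(w)$.

Let $u$ be any vertex. Since $J\cap I(T(u))\ne0$, Lemma \ref{reduce} (ii) gives $0\neq p\cdot v\in J$ with $v\in T(u)$ stable. Lemma \ref{reduce} (i), applied to $\phi(p\cdot v)\in vAv$, gives $\tau\in v\Lambda$ with $r(\tau)\in D_\phi$. So $D_\phi$ is a domain.

Restricting $\phi$ to a smaller essential ideal only restricts $g_\phi$. Hence we have a map $\C(A)\to\mathcal R(\Lambda)$. It is a homomorphism of $K$-algebras: if $\phi(p\cdot w)=q\cdot w$ and $\psi(p'\cdot w)=q'\cdot w$, then $\phi+\psi$ and $\phi\psi$ send $pp'\cdot w$ to $(qp'+pq')\cdot w$ and $qq'\cdot w$, respectively.

To prove injectivity, suppose that $g_\phi=0$ on a domain $D$ and that the ideal $\phi(J)$ is nonzero. By Lemma \ref{reduce} (ii), $\phi(a)=p'\cdot w\ne0$ for some $a\in J$ and $w\in D$. Choose $p\ne0$ with $\phi(p\cdot w)=0$. Then
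$$pp'\cdot w=(p\cdot w)\phi(a)=\phi(p\cdot w)a=0,$$
a contradiction.

To prove surjectivity, let $g\in\mathcal R(\Lambda)$ be defined on a domain $D$. Partition $D$ into the hereditary sets $D_j$ on which the pair $(\Gamma(w),g(w))$ has a fixed value $(\Gamma_j,q_j/p_j)$, where $p_j,q_j\in K[\Gamma_j]$. The sets $O(D_j)$ are disjoint, so the sum of ideals $J=\sum_jp_j\cdot I(D_j)$ is direct. Every nonzero ideal contains some $p\cdot w\neq0$ with $w$ in some $D_j$, and hence contains $0\neq p_jp\cdot w\in J$. Thus $J$ is essential. By torsion-freeness, $\phi(p_j\cdot a)=q_j\cdot a$ for $a\in I(D_j)$ defines a bimodule map on $J$, and $g_\phi=g$ on $D$.
\end{proof}

\begin{corollary}
Suppose that every vertex connects to a minimal nonempty hereditary set, as happens when $\Lambda^0$ is finite. Then
$$\C(\KP_K(\Lambda))\cong\prod_MK(\Gamma(M)),$$
where $M$ runs over these sets and $\Gamma(M)=\Gamma(v)$ for any $v\in M$. In particular, let $E$ be a graph with finitely many vertices that has $m$ sinks, $n$ cycles without exits (up to rotation) and $n'$ classes of extreme cycles in the sense of \cite{CMMSS}. Then
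$$\C(L_K(E))\cong K^{m+n'}\times K(t)^n.$$
\end{corollary}
\begin{proof}
The vertices of $M$ connect to each other, so they are stable and have the same group. Every domain meets $M$ and therefore contains it. Hence the disjoint union of the sets $M$ is the smallest domain, and the first formula follows from Theorem \ref{extended}.

For the graph $E$, the sets $M$ are the sinks, the vertex sets of the cycles without exits and the vertex sets of the classes of extreme cycles. By the argument in Example \ref{rankone}, $\Gamma(M)\ne0$ exactly in the second case.
\end{proof}

The last formula corrects \cite[Theorem 3.7]{CMMSS}, where $K[t,t^{-1}]$ appears in place of its field of fractions. The graph with a single loop shows that the field is needed.

\end{document}
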